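# The limit functions of first-order sentences on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For irrational $\alpha$, every first-order sentence has limit probability 0 or 1 in $G(n,n^{-\alpha})$. We determine exactly which functions of $\alpha$ arise in this way, proving the characterization proposed by Spencer and Tardos in 2000. For every rational $\alpha\in(0,1)$ we also determine, up to an absolute constant factor, the least quantifier depth at which the zero-one law fails. The same estimate holds for the convergence law.

## 1. Introduction

Sentences are first-order sentences about graphs, and *depth* means quantifier depth. Shelah and Spencer [1] proved that
$$f_\varphi(\alpha)=\lim_{n\to\infty}\Pr\big(G(n,n^{-\alpha})\models\varphi\big)$$
exists and is 0 or 1 for every sentence $\varphi$ and every irrational $\alpha>0$. At each rational $\alpha\in(0,1)$, some sentence has no limit. This leaves two basic questions.

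1. Which functions have the form $f_\varphi$?
2. For rational $\alpha\in(0,1)$, what is the least depth $\kappa(\alpha)$ of a sentence violating the zero-one law?

**Previous results.** The function $f_\varphi$ can jump infinitely often [1, 2, 3]. Spencer and Tardos [4] proved a number-theoretic and a complexity-theoretic necessary condition on $f_\varphi$. They proposed that these, together with two simpler known conditions, are sufficient. I know of no published proof of sufficiency.

On the second question, Zhukovskii proved that the smallest and largest $\alpha\in(0,1)$ with $\kappa(\alpha)\le k$ are $1/(k-2)$ and $1-1/(2^k-2)$, for $k\ge4$ [5, 7]. In [6] he proved the law for depth $k$ at most points of $(1-2^{1-k},1)$. Spencer and Zhukovskii [8] estimated the extreme limit points of $\{\alpha:\kappa(\alpha)\le k\}$. Yarovikov and Zhukovskii [9] completed the proof that this set is infinite exactly when $k\ge5$. These results concern particular exponents or small depths.

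**New results.** We use successive rational approximations from below, an idea due to Spencer and Tardos. For $\alpha\in(0,1]$ put
$$\tau_0(\alpha)=0,\qquad \tau_{j+1}(\alpha)=\max\Big\{\frac ve:\ \frac ve<\alpha,\ \frac{v-1}{e}\le\tau_j(\alpha)\Big\},$$
where $v\ge0$ and $e\ge1$ are integers. Some admissible fraction exceeds $\tau_j$, and for each $\eta>0$ only finitely many exceed $\tau_j+\eta$. So the maximum exists and $\tau_j<\tau_{j+1}<\alpha$. By induction,
$$\tau_k(\alpha)<\beta\le\alpha\quad\Longrightarrow\quad \tau_j(\beta)=\tau_j(\alpha)\ \text{ for all } j\le k. \tag{1}$$

**Theorem 1.** *A function $f$ from the positive irrationals to $\{0,1\}$ equals $f_\varphi$ for some sentence $\varphi$ if and only if the following hold.*

* **(D)** *$f$ is constant on $(0,1/K)$ for some $K$.*
* **(S)** *$f$ is constant on $(2,\infty)$, on $(1+\frac1{m+1},1+\frac1m)$ for each $m\ge1$, and on $(1,1+1/K)$ for some $K$.*
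* **(L)** *There is $k$ such that $f$ is constant on $(\tau_k(\gamma),\gamma)$ for every $\gamma\in(0,1]$. Write $f^-(\gamma)$ for this value.*
* **(C)** *The language $\{0^a1^b:1\le a\le b,\ f^-(a/b)=1\}$ belongs to the polynomial hierarchy* PH.

Sufficiency is the new part. The conditions are stated in our own notation. We also reprove the necessity of (L) and (C), so the theorem does not depend on their formulation in [4].

For $\alpha=a/b$ in lowest terms define
$$\ell(\alpha)=\min\{j\ge1:(a-1)/b\le\tau_{j-1}(\alpha)\}.$$
For irrational $\alpha$ put $\ell(\alpha)=\infty$.

**Theorem 2.** *There is an absolute constant $C$ such that every rational $\alpha\in(0,1)$ satisfies*
$$\max\{\ell(\alpha),\,1/\alpha+2\}\le\kappa(\alpha)\le 1/\alpha+C\ell(\alpha).$$
*Moreover, some sentence of depth at most $1/\alpha+C\ell(\alpha)$ has probability with lower limit $0$ and upper limit $1$ in $G(n,n^{-\alpha})$.*

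Thus $\kappa(\alpha)=\Theta(1/\alpha+\ell(\alpha))$. The upper bound is the new part. The bound $1/\alpha+2$ is from [5], and the bound $\ell(\alpha)$ comes from the necessity argument.

Lemma 1 below gives $\ell(a/b)\le1+\lceil\log_2a\rceil$, so convergence always fails at depth $b/a+O(\log 2a)$. As an example, let $\alpha=1-1/(2^{k-1}+s/t)$ with $s,t$ coprime positive integers. Then $\tau_{k-1}=1-2^{1-k}$, and $\ell(\alpha)>k$ exactly when $s>2^{k-1}$. This is the hypothesis of the zero-one law in [6].

Theorem 1 rests on a definability theorem. Let $T_\alpha$ be the set of sentences whose probability in $G(n,n^{-\alpha})$ tends to 1.

**Theorem 3.** *For all $K,r$ and every formula $\psi(x,\bar p)$ there is a formula $\theta(x_1,\dots,x_r,\bar p,\bar z)$ with the following property. Let $\alpha\in(1/K,1)$ be irrational, let $M\models T_\alpha$, and suppose that $Y=\psi(M,\bar p)$ is finite. Then, as $\bar z$ varies, $\theta$ defines exactly the subsets of $Y^r$.*

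So first-order logic simulates full second-order logic on finite definable sets, uniformly in $\alpha$.

Coding relations by nearly critical extensions goes back to [1, 2]. Our main tool is a recursive family of such extensions, called *links*. They realize every best lower approximation of $\alpha$, and they are recognized by formulas that do not depend on $\alpha$.

We use two standard theorems [11]. Isomorphism-invariant NP properties of finite structures are definable in existential second-order logic (Fagin). Those in PH are definable in second-order logic (Stockmeyer).

## 2. Rational approximation

Fix $\alpha\in(0,1]$ and write $\tau_j=\tau_j(\alpha)$. A *pair* is $z=(v,e)$ with integers $v\ge0$ and $e\ge1$. Its *ratio* is $v/e$ and its *cost* is $c(z)=\alpha e-v$. Put $s(z)=(v-1)/e$. The definitions give
$$1\le j<\ell(\alpha),\quad v/e\le\alpha,\quad s(z)\le\tau_{j-1}\quad\Longrightarrow\quad v/e\le\tau_j<\alpha. \tag{2}$$

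Run the Stern–Brocot algorithm from $w=(0,1)$ and $u=(1,1)$. At each step, $w+u$ replaces $w$ if its ratio is less than $\alpha$, and replaces $u$ otherwise. Let $w_i=(v_i,e_i)$, $i\ge0$, be the successive values of $w$.

Their ratios increase to $\alpha$, their denominators increase, and consecutive $w_i$ form a basis of $\mathbb Z^2$. Since always $c(u)\le0$, their costs are nonincreasing, starting from $c(w_0)=\alpha$.

**Lemma 1.**

(a) *Each $\tau_j$ is the ratio of some $w_i$; let $\varepsilon_j$ be its cost. Every pair of ratio at most $\tau_j$ is a sum of pairs $w_i$ of ratio at most $\tau_j$. For $j\ge1$, all these $w_i$ satisfy $s(w_i)\le\tau_{j-1}$.*

(b) $(\varepsilon_j/2)^{j+1}\le\alpha-\tau_j\le2^{-j}\alpha$.

(c) *If $\alpha$ is irrational, $k\ge1$, and a pair satisfies $0<v-\alpha e\le\varepsilon_k$, then $v/e\le1$ and $\tau_k(v/e)=\tau_k(\alpha)$.*

*Proof.* (a) A pair $z=(v,e)$ with ratio in $(v_i/e_i,v_{i+1}/e_{i+1}]$ equals $xw_i+yw_{i+1}$ for integers $x\ge0$ and $y\ge1$. Hence
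$$s(z)-s(w_{i+1})=\frac{e-e_{i+1}-x}{e\,e_{i+1}}\ge0.$$
So the maximum defining $\tau_j$ is attained at some $w_i$. The same decomposition gives the second claim. The third holds because $s(w_i)$ increases with $i$.

(b) Let $\tau_j=v/e$ in lowest terms. For $j\ge1$ we have $\alpha-\tau_{j-1}\le(1+\varepsilon_j)/e\le2/e$. Thus
$$\alpha-\tau_j=\varepsilon_j/e\ge(\varepsilon_j/2)(\alpha-\tau_{j-1}),$$
and the lower bound follows by induction.

For $q=\lfloor1/\varepsilon_j\rfloor+1\ge2$, the pair $(qv+1,qe)$ has cost in $(0,\varepsilon_j]$ and is admissible for $\tau_{j+1}$. So $\alpha-\tau_{j+1}\le(\alpha-\tau_j)/2$.

(c) Only finitely many pairs have ratio above $\alpha$ and $s\le\tau_{k-1}$, and $(1,1)$ is one of them. Let $\beta=a/b$, in lowest terms, be their least ratio. By induction, $\tau_j(\gamma)=\tau_j(\alpha)$ for all $j\le k$ and $\gamma\in(\alpha,\beta]$.

Choose a pair $z'=(v',e')$ with $ae'-bv'=1$ and $e'\le b$. Then $s(z')<(a-1)/b\le\tau_{k-1}$. By minimality of $\beta$ we get $v'/e'<\alpha$, so $v'/e'\le\tau_k$. By (a),
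$$\varepsilon_k\le c(z')<\beta e'-v'=1/b.$$
Therefore $v-\beta e<1/b$. This number is a multiple of $1/b$, so $v/e\le\beta$. ∎

## 3. Closed sets and the necessary conditions

From now on $\alpha\in(0,1)$ and $M\models T_\alpha$, unless stated otherwise. By compactness, a sentence true in every such $M$ has probability tending to 1.

For finite vertex sets in a graph put
$$\delta_\tau(A)=|A|-\tau e(A),\qquad \delta_\tau(C/A)=\delta_\tau(A\cup C)-\delta_\tau(A),$$
where $e(A)$ counts induced edges. Call $A$ *$\tau$-closed in $B$* if $\delta_\tau(C/A)>0$ for every nonempty finite $C\subseteq B\setminus A$. When $B$ is omitted, it is $M$.

Closedness persists when $\tau$ decreases. It is transitive, since for $A\subseteq B$ we have
$$\delta_\tau(C/A)\ge\delta_\tau(C\cap B/A)+\delta_\tau(C\setminus B/B).$$

A finite graph extension $B\supseteq A$ is *safe* if $A$ is $\alpha$-closed in $B$. A nonempty finite set $C$ disjoint from $B$ is:

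* *rigid over $B$* if $\delta_\alpha(C/B\cup C')<0$ for all $C'\subsetneq C$;
* *neutral over $B$* if $\delta_\alpha(C/B)=0$ and $\delta_\alpha(C'/B)>0$ for all nonempty $C'\subsetneq C$.

We need two probabilistic facts. Each is a scheme of sentences in $T_\alpha$.

**(E1)** Every finite $A\subset M$ has $\delta_\alpha(A)\ge0$.

**(E2)** Let $B$ be a safe extension of a finite $A\subset M$, and let $t\in\mathbb N$. Then $B$ has an induced copy $B'\subset M$ over $A$ such that no set of at most $t$ vertices that is rigid or neutral over $B'$ has a neighbour in $B'\setminus A$.

Fact (E1) is the first moment bound. For rigid sets, (E2) is the generic extension theorem of Shelah and Spencer [1]; see also [9, §2]. The inclusion of neutral sets is due to Zhukovskii [10], and is needed only in Section 8.

**Lemma 2.** *Let $0\le\tau<\alpha$ and let $A\subset M$ be finite.*

(a) *There is a $\tau$-closed $B\supseteq A$ with $\delta_\tau(B/A)\le0$ and $|B|\le|A|/(\alpha-\tau)$. In particular, $\varnothing$ is $\tau$-closed.*

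(b) *If $A$ is $\tau$-closed and $B$ is a safe extension of $A$, then for large $t$ the copy $B'$ in* (E2) *is $\tau$-closed.*

*Proof.* (a) Suppose $B$ adds $v$ vertices and $e$ edges to $A$, with $v\le\tau e$. By (E1), $\alpha e\le|A|+v$. Hence $e\le|A|/(\alpha-\tau)$ and $|B|\le\alpha|A|/(\alpha-\tau)$. A maximal such $B$ is $\tau$-closed.

(b) Otherwise take a minimal nonempty $C$ outside $B'$ with $\delta_\tau(C/B')\le0$. Minimality makes $C$ rigid over $B'$. The calculation in (a) bounds its size independently of $t$. So for large $t$ it has no neighbour in $B'\setminus A$. Then $\delta_\tau(C/A)\le0$, a contradiction. ∎

The next lemma is a version of the closure argument of [1, 4].

**Lemma 3.** *Let $j<\ell(\alpha),\ell(\alpha')$, and suppose that $\alpha,\alpha'$ have the same $\tau_0,\dots,\tau_j$. Let $M'\models T_{\alpha'}$.*

(a) *Let $j\ge1$, let $A\subset M$ be finite and $\tau_j$-closed, and let $b\in M$. There is a $\tau_{j-1}$-closed $B\supseteq A\cup\{b\}$, safe over $A$ for both exponents, with $|B\setminus A|\le1/(\alpha-\tau_{j-1})$.*

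(b) *Every isomorphism between finite $\tau_j$-closed subsets of $M$ and $M'$ preserves formulas of depth at most $j$.*

*Proof.* (a) Apply Lemma 2(a) to $A\cup\{b\}$ with $\tau=\tau_{j-1}$. The resulting $B$ has $\delta_\tau(B/A)\le1$. We may assume $B\ne A$.

Choose a nonempty $C\subseteq B\setminus A$ minimizing $\delta_{\alpha'}(C/A)$. Then
$$\delta_\tau(B/A\cup C)\ge\delta_{\alpha'}(B/A\cup C)\ge0,$$
so $\delta_\tau(C/A)\le1$. If $\delta_{\alpha'}(C/A)\le0$, then (2) gives $\delta_{\tau_j}(C/A)\le0$, contrary to closedness. So $B$ is safe for $\alpha'$, and likewise for $\alpha$.

The numbers $v,e$ of added vertices and edges satisfy $\alpha e\le v\le1+\tau e$, which gives the size bound.

(b) Use induction on $j$; the case $j=0$ is trivial. Given a witness $b$ for an existential quantifier, take $B$ from (a). Lemma 2(b) extends the isomorphism to $B$, with a $\tau_{j-1}$-closed image. The argument is symmetric in $M,M'$. ∎

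Apply (b) to empty sets. Taking $\alpha'=\alpha$ gives $\kappa(\alpha)\ge\ell(\alpha)$. Taking irrational exponents and using (1) shows that $f_\varphi$ satisfies (L), with $k$ the depth of $\varphi$.

**Necessity of (C).** Given $\gamma=a/b$, put $N=2(2b)^{k+1}$. Since $\varepsilon_k(\gamma)\ge1/b$, Lemma 1(b) gives $1/(\gamma-\tau_k(\gamma))\le N/2$. For irrational $\alpha<\gamma$ sufficiently close to $\gamma$, two things hold:

* the extensions in Lemma 3(a), for $j\le k$, add at most $N$ vertices;
* an extension $B\supseteq A$ adding at most $N$ vertices is safe exactly when $\delta_\gamma(C/A)\ge0$ for all $C\subseteq B\setminus A$.

The latter is a coNP condition. Evaluate $\varphi$ starting from the empty graph. At each quantifier, range over the safe extensions of the current graph by at most $N$ vertices, together with a vertex of the extension.

This computes $f_\varphi(\alpha)$. Indeed, every vertex of $M$ is covered by Lemma 3(a), and every choice is realized by Lemma 2(b). The choices have polynomial size and the number of alternations is bounded. This proves (C).

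The necessity of (D) and (S) is known [3, 4].

**Lemma 4.** *Let $\alpha$ be irrational and let $Y=\psi(M,\bar p)$, where $\psi$ has depth less than $k$. If $Y$ is finite, then $|Y|\le|\bar p|(2/\varepsilon_k)^{k+1}$. If $Y$ is infinite, no formula with parameters linearly orders it.*

*Proof.* Take a $\tau_k$-closed set $A$ containing $\bar p$, as in Lemma 2(a). Suppose $b\in Y\setminus A$, and take $B$ from Lemma 3(a).

Glue $m$ copies of $B$ along $A$, with no further edges. This is a safe extension of $A$, so it has a $\tau_{k-1}$-closed copy in $M$. Each copy of $B$ is closed in it, and hence in $M$. By Lemma 3(b), all $m$ copies of $b$ lie in $Y$. Thus a finite $Y$ is contained in $A$, and Lemma 1(b) gives the bound.

Suppose $Y$ is infinite and definably ordered. Enlarge $k$ and $A$ to accommodate the ordering formula and its parameters, and take $m=2$. Swapping the two copies of $B$ preserves the order by Lemma 3(b), which is impossible. ∎

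## 4. Links

Fix pairwise disjoint finite sets $P_1,P_2,\ldots\subset M$, called *pools*, and put $L_j=P_1\cup\dots\cup P_j$. Objects of level $j$ will involve only the first $j$ pools.

A *link of level $0$* is a single edge. It has two ordered *ends*, empty *interior*, type $(0,1)$ and cost $\alpha$.

For $j\ge1$, a *star of level $j$* is built as follows.

1. Start with the edgeless graph on $L_j$, two new vertices $x,y$ (the *ends*), and a new vertex $h$ (the *hub*).
2. Choose a set $T\subseteq P_j\cup\{x,y\}$ of *targets*.
3. For each $t\in T$, attach a link of level less than $j$, with ends $h,t$ and a fresh interior. This is the *arm at $t$*. Denote its cost by $c_t$.

The *interior* $I$ consists of $h$ and the interiors of the arms. If the star has $e$ edges, its *type* is $(|I|,e)$ and its *cost* is
$$c=\alpha e-|I|=\sum_{t\in T}c_t-1.$$
The star is a *link of level $j$* if $x,y\in T$ and $0<c<c_t$ for every $t\in T$. It is a *neutral star* if $x,y\in T$ and $c=0$.

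By induction, the interior of a star spans a tree, every edge meets the interior, and each target meets exactly one edge. Costs of links lie in $(0,\alpha]$. In particular, the cost of a link is determined by the size of its interior.

A *copy* in $M$ is the image under an injective edge-preserving map fixing $L_j$. It need not be induced. The *weight* of $C\subseteq I$ is $\delta_\alpha(C/L_j\cup\{x,y\})$, computed in the star.

**Lemma 5.** *Consider a star of level $j$ with $c<c_t$ for all targets $t$.*

(a) *Every nonempty proper subset of $I$ has positive weight, and $I$ has weight $-c$. If an end that is a target is deleted, every nonempty subset of $I$ has positive weight.*

(b) *Suppose $c>0$. Then the type has ratio at most $\tau_j$. Moreover, a copy whose non-interior vertices lie in a $\tau_j$-closed set $B$ lies entirely in $B$.*

*Proof.* Use induction on $j$.

(a) Let $\varnothing\ne C\subsetneq I$. If $h\notin C$, each arm meeting $C$ has lost an end, and so contributes positive weight.

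If $h\in C$, the arm at $t$ contributes at least $-c_t$. Some arm, say at $t_0$, is incomplete and contributes at least 0. So the weight is at least
$$1-\sum_{t\ne t_0}c_t=c_{t_0}-c>0.$$
Deleting an end that is a target decreases no weight, and raises the weight of $I$ to $\alpha-c>0$.

(b) The arms have ratio at most $\tau_{j-1}$. So the type $z$ satisfies $s(z)\le\tau_{j-1}$ and $c(z)>0$, and its ratio is at most $\tau_j$.

Now compute weights with $\tau_j$ in place of $\alpha$. Then $I$ has nonpositive weight, and its proper subsets have nonnegative weight. If $I\not\subseteq B$, subtracting the weight of $I\cap B$ gives $\delta_{\tau_j}(I\setminus B/B)\le0$, a contradiction. ∎

**Lemma 6.** *Suppose $|P_i|\ge\lfloor1/\varepsilon_{i-1}\rfloor$ for $1\le i\le j$. If $j<\ell(\alpha)$, every $w_i$ of ratio at most $\tau_j$ is the type of a link of level at most $j$. If $j=\ell(\alpha)$, there is a neutral star of level $j$.*

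*Proof.* Use induction on $j$; for $j=0$ take the edge. Let $z=(v,e)$ be a $w_i$ with ratio in $(\tau_{j-1},\tau_j]$ or, in the neutral case, the reduced pair of ratio $\alpha$.

In both cases $0\le s(z)\le\tau_{j-1}$. By Lemma 1(a) and induction, $(v-1,e)$ is a sum of the types of $q$ links of lower level. Their costs satisfy
$$c(z)\le\varepsilon_{j-1}\le c_t<1,\qquad \sum c_t=1+c(z).$$
Thus $q\ge2$ and $(q-1)\varepsilon_{j-1}\le1$. Use these links as arms to $x$, $y$ and $q-2$ elements of $P_j$. The resulting star has type $z$, which settles the neutral case.

In the other case, suppose that $c_t=c(z)$ for some arm. Removing that arm leaves a type with cost zero and $s\le\tau_{j-1}$, contradicting (2). So the star is a link. ∎

For $j<\ell(\alpha)$, let $\Gamma_j$ denote a link of ratio $\tau_j$ and cost $\varepsilon_j$ supplied by this lemma. By Lemma 5(b), its level is exactly $j$.

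## 5. Recognizing links

A copy of a star of level $j$ is *clean* if it lies in a finite $\tau_{j-1}$-closed set in which every edge meeting the interior is an edge of the copy. Every edge of $M$ counts as a clean link of level 0. Arms of clean copies are clean.

We shall recognize all clean copies, without ever accepting something that is not a copy. The formulas cannot refer to $\alpha$. They test the sign of a cost by asking whether the configuration exists over every pair of ends.

**Lemma 7.** *For each $j$ there are formulas, independent of $\alpha$ and using predicates for $P_1,\dots,P_j$, which define:*

* *sets of triples $p=(a,b,h)$, called star codes and link codes of level $j$;*
* *a set $I(p)$ for each code;*
* *a relation $p\approx p'$ between codes of the same level.*

*For stars when $1\le j\le\ell(\alpha)$, and for links when $0\le j<\ell(\alpha)$, one can assign to each code a star or link $\Gamma(p)$ of level $j$ so that the following hold.*

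(i) *$I(p)$ is the interior of a copy of $\Gamma(p)$ with ends $a,b$ and hub $h$.*

(ii) *If $p\approx p'$, then $\Gamma(p)$ and $\Gamma(p')$ have the same targets and cost.*

(iii) *The ends and hub of a clean copy of $\Gamma$ form a code $p'$. Its set $I(p')$ is the interior of that copy, and $\Gamma(p')$ has the same targets and arm costs as $\Gamma$. If $\Gamma=\Gamma(p)$, then $p\approx p'$.*

*At level $0$, hubs and targets are ignored. The formulas of level $j$ are obtained from the earlier formulas and the pool predicates using an absolutely bounded number of nested quantifiers.*

*Proof.* At level 0, a triple is a code when $a,b$ are adjacent. Its interior is empty, and any two codes are related by $\approx$. Now let $j\ge1$.

*Star codes.* Let $p=(a,b,h)$ have distinct entries outside $L_j$. For $t\in P_j\cup\{a,b\}$, an *arm code of $p$ at $t$* is a link code $(h,t,h')$ of level less than $j$ whose interior avoids $L_j\cup\{a,b\}$. Let $T(p)$ be the set of $t$ having an arm code.

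Declare $p$ a star code if arm codes at the same $t$ have equal interiors and arm codes at different $t$ have disjoint interiors. Let $I(p)$ consist of $h$ and these interiors.

Choose one arm code $q$ at each $t\in T(p)$, and let $\Gamma(p)$ have the corresponding links $\Gamma(q)$ as its arms. This gives (i). The arm costs $c_t$ do not depend on the choice, since they are determined by the sizes of the interiors.

Identify the possible targets of two star codes by fixing $P_j$ and matching their ends in order. For $S\subseteq T(p)$, say that $p'$ *matches $p$ on $S$* if at each $t\in S$ there are arm codes $q$ of $p$ and $q'$ of $p'$ with $q\approx q'$. Matching arms have equal costs by induction. Put $p\approx p'$ if the target sets agree and $p'$ matches $p$ on all of them. This gives (ii).

*Clean copies.* Consider a clean copy, witnessed by $B$, with ends $a,b$ and hub $h$. We claim:

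> $(\ast)$ Arm codes exist exactly at the targets of the copy, and every arm code at $t$ has the interior of the actual arm at $t$.

The actual arms have codes by induction. Conversely, take any arm code at $t$. If its level is 0, then $ht$ is an edge of the copy, and so is the arm at $t$.

Otherwise its interior $J$ lies in $B$ by Lemma 5(b). The set $J$ is connected, contains a neighbour of $h$, and avoids $L_j\cup\{a,b,h\}$. By cleanliness it lies in the interior of a single arm. It contains a neighbour of $t$, so this is the arm at $t$. Finally, $J$ has negative weight in that arm, so it is the whole interior by Lemma 5(a).

This proves $(\ast)$, and (iii) for stars follows by induction. It also shows that a clean copy of $\Gamma(p)$ with only the arms in $S$ retained matches $p$ on $S$.

*Link codes.* Assume $j<\ell(\alpha)$. Let $U(p,S)$ be the statement:

> For all distinct $a',b'\notin L_j$, some star code $(a',b',h')$ matches $p$ on $S$.

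We claim that, if $S\subseteq T(p)$ contains an end, then
$$U(p,S)\iff\sum_{t\in S}c_t<1. \tag{3}$$
Note first that, by (2), no sum of arm costs equals 1.

Suppose the sum is less than 1. Take a finite $\tau_j$-closed set containing $L_j,a',b'$, and attach the restriction of $\Gamma(p)$ to $S$. This extension is safe by Lemma 5(a). Lemma 2(b) gives a clean copy, whose code matches $p$ on $S$.

Suppose the sum exceeds 1. By Lemma 2, there is a finite $\tau_j$-closed $B\supseteq L_j$ containing two vertices $a',b'\notin L_j$ that are isolated in $B$. Assume that $(a',b',h')$ matches $p$ on $S$.

Restrict its star to a minimal subset of $S$ whose costs sum to more than 1. This star satisfies $0<c<c_t$ for all its arms, so $h'\in B$ by Lemma 5(b). The arm from $h'$ to the end belonging to $S$ then also lies in $B$. This contradicts isolation and proves (3).

Declare a star code $p$ to be a link code if $a,b\in T(p)$, $U(p,T(p))$ fails, and $U(p,T(p)\setminus\{t\})$ holds for every $t\in T(p)$. By (3), this says exactly that $\Gamma(p)$ is a link. Hence (i)–(iii) hold for links.

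Each definition uses boundedly many nested quantifiers. Ranging over the lower levels requires only a finite conjunction or disjunction. ∎

### Defining the pools

Let $\Gamma$ be a link or neutral star of level $j\ge1$ and cost $c$, and let $A\supseteq L_j$ be a finite graph. The *bundle* $A[\Gamma,m]$ is obtained by adding new vertices $a,b$ and $m$ copies of $\Gamma$ with ends $a,b$ and fresh interiors. The vertex $a$ has exactly $m$ neighbours in it.

If $mc\le1$, the bundle is safe over $A$. Indeed, a set of new vertices containing both $a$ and $b$ has weight at least $2-mc$. Every other nonempty set has positive weight by Lemma 5(a).

Suppose $\Gamma$ is a link, $j<\ell(\alpha)$, and $B=A[\Gamma,m]$ is an induced $\tau_j$-closed subgraph of $M$. Here $m$ is arbitrary. Define
$$W_j(a,b)=\{a,b\}\cup\bigcup\{I(a,b,h):(a,b,h)\text{ is a link code of level }j\}.$$
The $m$ copies are clean. So Lemmas 7 and 5(b) give
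$$B\setminus A\subseteq W_j(a,b)\subseteq B. \tag{4}$$
In particular, the neighbours of $a$ in $W_j(a,b)$ form a definable set of exactly $m$ new vertices.

Now let $P_1$ be any set of $\lfloor1/\alpha\rfloor$ vertices, named by parameters. Let $Y$ be a finite set disjoint from $P_1$, and let $s\le\ell(\alpha)$ be a positive integer. Start with a finite $\tau_s$-closed $A_0\supseteq Y\cup P_1$. For $1\le j<s$, use Lemma 2(b) to embed
$$A_j=A_{j-1}[\Gamma_j,\lfloor1/\varepsilon_j\rfloor] \tag{5}$$
as a $\tau_s$-closed set, with new ends $a_j,b_j$. Let $P_{j+1}$ be the set of neighbours of $a_j$ in $A_j$.

We call $P_1,\dots,P_s$ *standard pools*. They avoid $Y$ and satisfy the hypothesis of Lemma 6.

By (4) and Lemma 7, these pools and all codes through level $s$ are definable from $P_1$ and $2(s-1)$ further parameters. The formulas depend only on $s$ and $|P_1|$. Each level increases the maximum depth by an absolute constant, so their depth is $O(s)$.

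## 6. Proof of Theorem 3

Finitely many formulas can be merged into one, using equalities between extra parameters to select a case. We can also always intersect with $Y^r$. So it suffices to define each nonempty $X\subseteq Y^r$ by a formula from a finite list depending only on $K,r,\psi$.

Let $k$ exceed the depth of $\psi$. If $\varepsilon_k\ge1/8$, Lemma 4 bounds $|Y|$ in terms of $\psi$, and we list $X$ using parameters.

Otherwise put $\mu=1/(2\varepsilon_k)>4$. Then $2/\varepsilon_k\le\mu^2$, so Lemma 4 gives
$$|X|\le\mu^d,\qquad d=r(|\bar p|+2k+2).$$
The exponent $d$ does not depend on $\alpha$. We store each coordinate of $X$ in a link with $d$ layers of branching.

Define, as in the Engel expansion,
$$c_0=\varepsilon_k,\qquad q_i=\lceil1/c_i\rceil,\qquad c_{i+1}=q_ic_i-1.$$
The $c_i$ are irrational, so $0<c_{i+1}<c_i$. Also $q_i-2\ge\mu$. A star with $q_i$ arms of cost $c_i$, including arms to both ends, is therefore a link of cost $c_{i+1}$.

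**Storing a function.** Take standard pools $P_1,\dots,P_{k+1}$ avoiding $Y$, and then add $Y$ to $P_{k+1}$. This pool is still definable.

For $u\in Y$, let $\Lambda_u$ be a link of level $k+1$ with $q_0$ arms $\Gamma_k$. Its targets are its two ends, the vertex $u$, and $q_0-3$ elements of $P_{k+1}\setminus Y$. Its cost is $c_1$.

For $i=1,\dots,d$, proceed as follows. We already have links of level $k+i$ and cost $c_i$. A bundle of $q_i-2$ copies of one of them is safe. By (4), it yields a new definable pool
$$D_i=P_{k+1+i},\qquad |D_i|=q_i-2.$$
For each function $g:D_i\times\dots\times D_1\to Y$, define a link $\Lambda_g$ of level $k+1+i$. Its arm at $t\in D_i$ is $\Lambda_{g(t,\cdot)}$, where a function of no arguments means an element of $Y$. Its arms at the two ends are any links from the preceding stage. Its cost is $c_{i+1}$.

Given $g:D_d\times\dots\times D_1\to Y$, embed a bundle containing one copy of $\Lambda_g$ as a $\tau_{k+1+d}$-closed set. The copy is clean. Let $p_d$ be its code.

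**Reading the function.** We first check that hubs are unambiguous. Suppose a clean copy of a link of level $j$, with ends $a,b$, has a target $t\in P_j$. Consider any level-$j$ link code with the same ends and interior.

Its copy uses only edges of the clean copy. The two costs agree, so it uses all of them, and $t$ is one of its targets. The interior together with $a,b,t$ spans a tree in the copy. Both hubs are the unique common vertex of the three paths joining $a,b,t$ in this tree. So the hubs coincide.

Together with $(\ast)$, this shows that $g(t_d,\dots,t_1)=u$ exactly when there are triples $p_{d-1},\dots,p_0$ such that:

* $p_{i-1}$ is an arm code of $p_i$ at $t_i$, of level $k+i$, for $1\le i\le d$;
* $u\in T(p_0)\cap Y$.

So one formula defines every such function $g$ as $p_d$ varies.

Since $|D_d\times\dots\times D_1|\ge\mu^d\ge|X|$, there are functions $g_1,\dots,g_r$ on this product whose joint image is $X$. This defines $X$ by a formula depending only on $\psi$, $r$ and $|P_1|\le K$. ∎

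**Consequence.** For irrational $\alpha\in(1/K,1)$, the statement "$\psi(M,\bar p)$ is finite" is first-order, uniformly in $\alpha$. Indeed, by Theorem 3 and Lemma 4 it is equivalent to the existence of $\bar z$ such that $\theta(\cdot,\cdot,\bar p,\bar z)$ linearly orders the set.

By Stockmeyer's theorem, every PH property of the structure induced on a finite definable set is also uniformly first-order.

## 7. Proof of Theorem 1

It remains to prove sufficiency. The sentence will locate $\alpha$ by finding a very dense finite definable set.

For a finite graph $Y$, let $\rho(Y)$ be the minimum of 1 and the ratios $|Z|/e(Z)$ over subsets $Z\subseteq Y$ spanning an edge. If $\alpha$ is irrational and $Y\subset M$, then $\rho(Y)>\alpha$ by (E1).

**Lemma 8.** *For all $K$ and $k\ge1$ there is a formula $\psi(x,\bar p)$ with the following property. For every irrational $\alpha\in(1/K,1)$ and every $M\models T_\alpha$, some nonempty finite $Y=\psi(M,\bar p)$ satisfies $\tau_k(\rho(Y))=\tau_k(\alpha)$.*

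*Proof.* Carry out (5) on abstract graphs, starting from the edgeless graph $A_0=P_1$, to obtain $A_{k-1}$ and $P_1,\dots,P_k$. The graph $A_{k-1}$ is safe over $\varnothing$.

Put $A_k=A_{k-1}[\Gamma_k,m]$, with $m$ maximal subject to $A_k$ being safe over $\varnothing$. The maximum exists because $m=0$ qualifies and each copy lowers $\delta_\alpha$ by $\varepsilon_k$.

Adding one more copy creates a nonempty set $C$ with $\delta_\alpha(C)\le0$. By Lemma 5(a), the set $Z=C\cap A_k$ is nonempty and $\delta_\alpha(C)\ge\delta_\alpha(Z)-\varepsilon_k$. Thus
$$0<\delta_\alpha(Z)\le\varepsilon_k<1.$$
In particular $Z$ spans an edge. Lemma 1(c) and (1) give $\tau_k(\rho(A_k))=\tau_k(\alpha)$.

Embed $A_k$ as a $\tau_k$-closed subset of $M$. We show that it is definable.

Every nonempty subset of the interior of $\Gamma_j$ has positive weight when $\alpha$ is replaced by $\tau_{j-1}$. For proper subsets this follows from Lemma 5(a). For the whole interior it holds because the ratio is $\tau_j>\tau_{j-1}$.

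Hence $A_{j-1}$ is $\tau_{j-1}$-closed in $A_j$, however many copies the bundle has. By downward induction, each $A_j$ is $\tau_j$-closed in $M$.

We can therefore apply (4) for $j=1,\dots,k$ in turn. This defines the pools and the set
$$A_k=P_1\cup W_1(a_1,b_1)\cup\dots\cup W_k(a_k,b_k).$$
Listing $P_1$ by $K$ parameters, with repetitions allowed, makes the formula independent of $\alpha$. ∎

Let $f$ satisfy (D), (S), (L) and (C). Choose an integer $K$ for (D) and (S), an integer $k\ge1$ for (L), and $\psi$ from Lemma 8. Let $\mathcal Y$ be the family of nonempty finite sets $\psi(M,\bar p)$. Consider the statement:

> There is $Y\in\mathcal Y$ such that $f^-(\rho(Y))=1$ and $\rho(Y)\le\rho(Y')$ for all $Y'\in\mathcal Y$.

The number $\rho(Y)$ is computable in polynomial time with an NP oracle, and its numerator and denominator are at most $|Y|^2$. By (C), both conditions in the statement are PH properties of the graph on $Y\cup Y'$ with $Y,Y'$ marked.

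By Section 6, a single sentence $\varphi_0$ expresses the statement for all irrational $\alpha\in(1/K,1)$ and all $M\models T_\alpha$.

For fixed $\alpha$, the sets in $\mathcal Y$ have bounded size by Lemma 4. So $\gamma=\min_{Y\in\mathcal Y}\rho(Y)$ exists and exceeds $\alpha$. By Lemma 8 and (1),
$$\tau_k(\gamma)=\tau_k(\alpha)<\alpha<\gamma.$$
Condition (L) gives $f^-(\gamma)=f(\alpha)$. Thus $f_{\varphi_0}=f$ on $(1/K,1)$.

Finally, for irrational $\alpha>0$, the following hold with probability tending to 1:

* there is a clique on $2K+1$ vertices exactly when $\alpha<1/K$;
* there is an isolated vertex exactly when $\alpha>1$;
* there is a path with $m$ edges exactly when $\alpha<1+1/m$.

By (D) and (S), a Boolean combination of $\varphi_0$ and finitely many of these sentences has limit function $f$. ∎

## 8. Proof of Theorem 2

Only the upper bound remains. Let $\alpha\in(0,1)$ be rational and put $\ell=\ell(\alpha)$. Fix any $P_1\subset M$ of size $\lfloor1/\alpha\rfloor$, named by parameters. All implied constants below are independent of $\alpha$.

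**Lemma 9.** *There are formulas defining a set $Z$ and a relation $R\subseteq Z\times Y$, of depth $O(\ell)$ and with $O(\ell)$ parameters besides $P_1$, with the following property. For every finite $Y\subset M\setminus P_1$ and all $Y_1,\dots,Y_m\subseteq Y$, the parameters can be chosen so that:*

* *$Z=\{z_1,\dots,z_m\}$ has $m$ elements and avoids $Y\cup P_1$;*
* *$R(z_i,u)$ holds exactly when $u\in Y_i$.*

*Only the formula for $R$ uses a predicate for $Y$.*

*Proof.* Take standard pools $P_1,\dots,P_\ell$ avoiding $Y$. Lemma 6 gives a neutral star of level $\ell$, and a bundle gives a clean copy of it. Let $p_0$ be its code and put $\Delta=\Gamma(p_0)$. This is again a neutral star.

Call a star code $p$ *neutral* if $p_0\approx p$. By Lemma 7, every neutral code describes a copy of a neutral star, and every clean copy of $\Delta$ has a neutral code.

Given parameters $a,b$, let $Z$ be the set of neighbours of $a$ that lie in the interior of some neutral code $(a,b,h)$. For $z\in Z$ and $u\in Y$, let $R(z,u)$ say that some neutral code $(z,u,h)$ has interior avoiding $Y\cup Z\cup\{a,b\}$.

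We now choose $a,b$. Take a finite $\tau_\ell$-closed $A\supseteq Y\cup L_\ell$. Let $B_0=A[\Delta,m]$, with ends $a,b$, and let $z_1,\dots,z_m$ be the neighbours of $a$. Form $B$ by attaching a fresh copy of $\Delta$ with ends $z_i,u$ whenever $u\in Y_i$.

The extension $B\supseteq A$ is safe. Indeed, $B_0$ is safe over $A$ and the later copies contribute nonnegative weight. A nonempty set of new vertices avoiding $B_0$ has positive weight, because each copy it meets has lost its end $z_i$.

Embed $B$ by (E2), with $t$ large enough that $B$ is $\tau_\ell$-closed. There are only finitely many stars of level $\ell$ over these pools, so we may also assume that $t$ exceeds all their sizes.

Subsets of $B\setminus B_0$ have nonnegative $\alpha$-weight over $B_0$. Hence $B_0$ is also $\tau_\ell$-closed, and all the attached copies are clean. It remains to exclude unwanted copies.

Let $J$ be the interior of a neutral code with ends in $B$, and put $C=J\setminus B$. For $C'\subsetneq C$, Lemma 5(a) gives $\delta_\alpha(C/B\cup C')\le0$. The inequality is strict unless both $C'$ and $J\cap B$ are empty. Thus $C$ is empty, rigid or neutral over $B$. By (E2),
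$$\text{no edge joins } J\setminus B \text{ to } B\setminus A. \tag{6}$$
Applied at the vertex $a$, this gives $Z=\{z_1,\dots,z_m\}$. The attached copies now witness $R(z_i,u)$ for all $u\in Y_i$.

Conversely, suppose $J$ witnesses $R(z_i,u)$. It is connected, contains a neighbour of $z_i$, and avoids $Y\cup L_\ell$. All edges from $B\setminus A$ to $A$ end in $Y\cup L_\ell$. Together with (6), this gives $J\subseteq B\setminus A$.

The set $J$ also avoids $Z\cup\{a,b\}$ and contains a neighbour of $u$. It therefore lies in an attached copy with ends $z_i,u$. Hence $u\in Y_i$. ∎

**Coding relations.** Let $X\subseteq Y^r$. Lemma 9 gives a definable set $D$ of size $|X|$ avoiding $Y\cup P_1$. Write
$$X=\{(g_1(d),\dots,g_r(d)):d\in D\}.$$
For each $i$, apply Lemma 9 to $Y\cup D$ and the sets $\{d,g_i(d)\}$, $d\in D$. For $d\in D$ and $u\in Y$, we then have $g_i(d)=u$ exactly when some $z\in Z$ is related to both $d$ and $u$.

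Thus one formula of depth $O_r(\ell)$, with $O_r(\ell)$ parameters besides $P_1$, codes all $r$-ary relations on any finite $Y\subset M\setminus P_1$. We always intersect the coded relation with $Y^r$.

In any graph with a chosen $P_1$, let $\mathcal Z$ be the family of sets $Z\setminus P_1$ defined by the formula of Lemma 9 as its parameters vary. Let $\sigma_{\alpha,r,m}$ be the sentence:

> For every choice of $P_1$, the family $\mathcal Z$ contains a set of size $m$; and whenever $Y,Y'\in\mathcal Z$ have size at most $m$, every $r$-ary relation on $Y\cup Y'$ is coded.

This is first-order and computable from $(\alpha,r,m)$. It holds in every model of $T_\alpha$, so its probability tends to 1.

**A sparse sequence of sizes.** As in [1], nonconvergence will come from a slowly alternating property of the sizes of definable sets. We choose one property for all $\alpha$ at once.

Effectively enumerate all pairs $(\alpha,r)$ with $\alpha\in(0,1)$ rational and $r\ge1$. Put $m_1=1$. Given $m_i$, find for each of the first $i$ pairs an $n\ge m_i$ with
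$$\Pr\big(G(n,n^{-\alpha})\models\sigma_{\alpha,r,m_i}\big)>1-1/i. \tag{7}$$
Such an $n$ exists. It can be found effectively, since each probability is an explicitly given algebraic number.

Let $m_{i+1}$ be one more than the maximum of these $n$ and the number of computation steps used so far. Then all $m_i\le m$ can be listed in time polynomial in $m$.

By Fagin's theorem, the following three properties have existential second-order definitions:

* $\mathrm{Even}(Y)$: $|Y|=m_i$ for some even $i$;
* $\mathrm{Odd}(Y)$: $|Y|=m_i$ for some odd $i$;
* $|Y'|<|Y|$.

These definitions do not depend on $\alpha$. We may assume that their relation variables all have one arity $r$, which is an absolute constant.

Replace their second-order quantifiers by quantifiers over coded relations. Since these quantifiers are existential, the resulting first-order formulas never accept a false instance in a finite graph. If $\sigma_{\alpha,r,m}$ holds, they accept every true instance involving members of $\mathcal Z$ of size at most $m$.

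**The sentence.** Using these formulas, let $\varphi$ say:

> There are a choice of $P_1$ and a set $Y\in\mathcal Z$ with $\mathrm{Even}(Y)$ such that every $Y'\in\mathcal Z$ with $\mathrm{Odd}(Y')$ satisfies $|Y'|<|Y|$.

Choosing $P_1$ takes $\lfloor1/\alpha\rfloor$ quantifiers. The remainder nests a bounded number of formulas of depth $O(\ell)$ and blocks of $O(\ell)$ quantifiers. So $\varphi$ has depth at most $1/\alpha+C\ell$ for an absolute constant $C$.

For every large $i$ there is $n\in[m_i,m_{i+1})$ satisfying (7). Consider an $n$-vertex graph satisfying $\sigma_{\alpha,r,m_i}$. For every $P_1$, the family $\mathcal Z$ contains a set of size $m_i$, and no set has size $m_j$ with $j>i$. Hence the graph satisfies $\varphi$ exactly when $i$ is even.

The probability of $\varphi$ therefore has upper limit 1 and lower limit 0. ∎
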